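\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Enc}{\mathsf{Enc}}
\DeclareMathOperator{\poly}{\mathsf{poly}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Efficient Linear Codes Approaching the Half-Singleton Bound\\ for Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code that corrects a $\delta$ fraction of worst-case insertions and deletions has rate at most $(1-\delta)/2+o(1)$. This is the \emph{half-Singleton bound}. Random linear codes approach it, and it has been an open problem to do so with codes that are explicit and efficiently decodable. We construct such codes for every $\delta\in(0,1)$. They are generalized Reed--Solomon codes of length $n$ over fields whose elements take $\poly(n)$ bits to write. With a randomized choice of parameters, our $[n,k]$ codes efficiently correct $n-2k$ errors, and no linear code corrects more than $n-2k+1$. We also approach the bound over alphabets of constant size, with explicit and efficient codes that are linear over any prescribed subfield.

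To our knowledge, earlier efficient constructions \cite{CGHL,CST1,CJLWZ,GCY} do not approach the bound at any fixed $\delta$, under either notion of linearity. Our construction resembles an idea that Pernice, Li and Wootters \cite{PLW} used for random repeat channels: an optimal code may be assumed to be ``balanced,'' so that buffers of zeros stand out from the data. In our codes, the buffers sit inside the symbols and balance is obtained by rescaling the received word.
\end{abstract}

\section{Introduction}
An \emph{insdel code} protects a string of length $n$ against an adversary who makes up to $\delta n$ insertions and deletions. Over large alphabets, the synchronization strings of Haeupler and Shahrasbi \cite{HS} give efficient insdel codes of rate $1-\delta-\eps$, which is essentially optimal. These codes are not linear, and they cannot be: a linear code that corrects even one deletion has rate at most about $1/2$ \cite{AFC}. Cheng, Guruswami, Haeupler and Li \cite{CGHL} proved the \emph{half-Singleton bound} $R\le(1-\delta)/2+o(1)$ and showed that random linear codes over large fields approach it. The bound persists for codes that are linear only over a subfield of the alphabet \cite{GCY}.

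A series of works has sought \emph{explicit} and \emph{efficient} codes near this bound. The first asymptotically good ones appeared in \cite{CGHL}. Con, Shpilka and Tamo \cite{CST1} obtained rate $(1-4\delta)/8-\eps$ with linear codes and $(1-\delta)/4-\eps$ with subfield-linear codes. Cheng, Jin, Li, Wei and Zheng \cite{CJLWZ} treated the two ends of the tradeoff, namely rate close to $1/2$ and $\delta$ close to $1$. Gross, Con and Yaakobi \cite{GCY} reached rate $1/2-2\sqrt\delta-\eps$ with linear codes and $1/2-\delta-\eps$ with subfield-linear codes.

A second line of work allows large fields. Reed--Solomon codes of dimension $k$ meeting the bound exist over fields of size $n^{O(k)}$, and can be written down over fields of size $n^{k^{O(k)}}$ \cite{CST2}. Random Reed--Solomon codes approach it over fields of linear size \cite{CGLZ}. These results do not supply efficient decoders at constant rate. The general Reed--Solomon decoder of \cite{BCWY} handles $r$ errors when $rk=O(n)$.

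In this paper we reach the half-Singleton bound efficiently, in three forms.
\begin{enumerate}
\item For all $\delta$ and $\eps$, there are explicit linear codes of rate $(1-\delta)/2-\eps$, with $\poly(n)$-bit symbols, that are decodable from $\delta n$ errors in polynomial time (Theorem~\ref{thm:main}).
\item A randomized polynomial-time construction gives linear $[n,k]$ codes that are decodable from $n-2k$ errors in polynomial time (Theorem~\ref{thm:exact}).
\item For all $q$, $\delta$ and $\eps$, there are explicit $\F_q$-linear codes of rate $(1-\delta)/2-\eps$, over an alphabet of constant size, that are decodable from $\delta n$ errors in polynomial time (Theorem~\ref{thm:const}).
\end{enumerate}
All running times count bit operations. We do not obtain full linearity and a constant alphabet at the same time, and that case remains open.

Our approach resembles the work of Pernice, Li and Wootters \cite{PLW} on random repeat channels. They show that a capacity-achieving code can be taken to have a constant density of ones in every long window of every codeword. Buffers of zeros are then easy to recognize, and synchronization costs almost no rate. Their proof discards unbalanced codewords, which is not possible in a linear code. We instead view each symbol as a polynomial, and put a buffer at the start of its Taylor expansion at each of many points. The lengths of these buffers spell out the position of the symbol. We show that after one rescaling, which the decoder can compute, every nonzero codeword is balanced: at each point, at most $k-1$ of its symbols have data that prolongs the buffer (Proposition~\ref{prop:balance}).

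\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and the results we quote. Section~\ref{sec:main} presents the linear codes, relates them to earlier constructions, and proves that they work. Section~\ref{sec:ext} treats alphabets of constant size. Appendix~\ref{app} builds a Hamming-metric code needed there.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. A \emph{matching} is a set of pairs $(i_1,j_1),\dots,(i_m,j_m)\in[n]^2$ with $i_1<\dots<i_m$ and $j_1<\dots<j_m$. A pair $(i,j)$ is \emph{fixed} if $i=j$. A family of codes is \emph{explicit} if a generator matrix can be computed in deterministic time $\poly(n)$. All our fields have fixed characteristic, so they can be constructed, and roots of polynomials over them can be found, in deterministic polynomial time \cite{Shoup,Ber}.

Integers $s_1<\dots<s_n$ form a \emph{Sidon sequence} if every nonzero integer equals $s_i-s_j$ for at most one pair $(i,j)$. We use $s_i=i+2ni^2$. For this sequence, $s_i-s_j$ determines $i-j$ by reduction modulo $2n$. It then determines $i^2-j^2$, and hence $(i,j)$ when $i\ne j$.

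\subsection{Basic Concepts}
\begin{defn}
Let $V$ be a finite vector space over a field $K$. A \emph{$K$-linear code} over the alphabet $V$ is a $K$-subspace $\CC\subseteq V^n$. Its \emph{rate} is $\frac1n\log_{|V|}|\CC|$. It is \emph{linear} if $V=K$. It \emph{corrects $r$ insdels} if no string can be reached from two distinct codewords by at most $r$ insertions and deletions each.
\end{defn}
As is standard, a code corrects $r$ insdels exactly when all common subsequences of distinct codewords have length less than $n-r$. We call the undeleted symbols of a transmitted codeword \emph{survivors}.

Our codes are built from a base code for the Hamming metric, of which two parameters matter.
\begin{defn}
For a $K$-linear code $\BB\subseteq V^n$, let $z(\BB)$ be the largest number of zero symbols in a nonzero codeword. Let
\[
\tau(\BB)=\max_{f,g}\ \sum_{i=1}^n\bigl(3-|\{0,f_i,g_i\}|\bigr),
\]
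where the maximum is over $f,g\in\BB$ such that $0,f,g$ are distinct.
\end{defn}
The parameter $\tau$ governs average-radius list decoding with lists of size two; see \cite{ST,BGM}.

Finally we say what a buffer inside a symbol is. Write $V[t]$ for the polynomials in $t$ with coefficients in $V$.
\begin{defn}
For $P\in V[t]$ and $\xi\in K$, expand $P=\sum_{u\ge0}P^{(u)}(t-\xi)^u$. We call the $P^{(u)}$ the \emph{digits} of $P$ at $\xi$. The \emph{order} $\ord_\xi P$ is the number of initial zero digits, with $\ord_\xi 0=\infty$.
\end{defn}
Multiplying by $(t-\xi)^a$ prepends a buffer of $a$ zero digits at $\xi$, and leaves the orders at other points unchanged. An element $F\in\BB[t]$ can be viewed as a tuple $(F_1,\dots,F_n)$ with $F_i\in V[t]$, and its digits lie in $\BB$. If $F\ne0$, its first nonzero digit $\bar F\in\BB$ is its \emph{leading word} at $\xi$. By definition,
\begin{equation}\label{eq:lead}
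\ord_\xi F_i\ge\ord_\xi F,\quad\text{with equality if and only if }\bar F_i\ne0 .
\end{equation}

\subsection{The Half-Singleton Bound}
We recall the bound with its short proof, to fix the exact form against which we compare.
\begin{thm}[\cite{CGHL,CST2,GCY}]\label{thm:hs}
If a $K$-linear code $\CC\subseteq V^n$ of size $|V|^k$ corrects $r$ insdels, where $1\le r<n$, then $r\le n-2k+1$.
\end{thm}
\begin{proof}
Let $u=n-r$, and map $(c,c')\in\CC^2$ to $(c'_1,\,c_1-c'_2,\dots,c_u-c'_{u+1})\in V^{u+1}$. A pair in the kernel has a common subsequence of length $u$, so $c=c'$. Then $c$ begins with $u+1$ zeros, so $c=0$. The map is therefore injective, and $2k\le u+1$.
\end{proof}

\subsection{Decoding and Synchronization Tools}
Section~\ref{sec:main} uses soft-decision decoding of Reed--Solomon codes.
\begin{thm}[\cite{GS,KV}]\label{thm:kv}
Let $k\ge2$, and let $(x_p,y_p)$ be distinct points of $\F^2$ with positive integer multiplicities $m_p$. In time polynomial in $k$, $\sum_pm_p$ and $\log|\F|$, one can list all $f\in\F[X]$ of degree less than $k$ with
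\[
\Bigl(\sum_{p:\,f(x_p)=y_p}m_p\Bigr)^2>(k-1)\sum_pm_p(m_p+1).
\]
\end{thm}

The next two results are needed only for constant alphabets.
\begin{thm}[Self-matching strings \cite{HS}]\label{thm:sync}
For every $\gamma>0$ there is a constant $B$ such that, for all large $n$, one can compute in time $\poly(n)$ a string $\sigma\in[B]^n$ with the following property. Every matching contains at most $\gamma n$ pairs $(i,j)$ with $i\ne j$ and $\sigma_i=\sigma_j$.
\end{thm}

Call a code of length $N$ \emph{$(\eps,\ell,L)$-recoverable} if two conditions hold. First, distinct codewords differ in more than $\eps N$ positions. Second, for any lists $S_1,\dots,S_N$ of at most $\ell$ symbols each, at most $L$ codewords $c$ satisfy $c_i\in S_i$ for at least $(1-\eps)N$ indices $i$. The code is \emph{efficiently} recoverable if these codewords can be found in time $\poly(N)$.
\begin{thm}[Folded Reed--Solomon codes \cite{GR,GW,KRSW}]\label{thm:frs}
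For every prime power $q$, every $\eps\in(0,1/4)$ and every $\ell$, there is a constant $L$ such that the following holds for all large $N$. There is an explicit $\F_q$-linear folded Reed--Solomon code of length $N$ and rate at least $1-2\eps$, with $\Theta(\log N)$-bit symbols, that is efficiently $(\eps,\ell,L)$-recoverable.
\end{thm}

\section{Main Result}\label{sec:main}
We prove the following two theorems with a single construction.
\begin{thm}\label{thm:main}
Fix $\delta\in(0,1)$ and $\eps>0$. For all large $n$ there is an explicit linear code of length $n$ and rate at least $(1-\delta)/2-\eps$ that corrects $\delta n$ insdels. Its field $\F$ has characteristic two and $\log|\F|\le n^{O(1/\eps)}$. Construction, encoding and decoding take deterministic time $n^{O(1/\eps)}$.
\end{thm}
\begin{thm}\label{thm:exact}
Given $2\le k\le n/2$, a randomized $\poly(n)$-time algorithm outputs, with probability at least $1-2^{-n}$, a linear $[n,k]$ code that corrects $n-2k$ insdels. Its field satisfies $\log|\F|=O(n^8)$. Encoding and decoding take deterministic time $\poly(n)$.
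\end{thm}
We describe the code in Section~\ref{sec:construction}, compare it with earlier work in Section~\ref{sec:comparison}, and analyze it in Section~\ref{sec:proof}.

\subsection{Construction}\label{sec:construction}
The buffer lengths come from a family of permutations with a one-sided form of approximate min-wise independence \cite{BCFM}.
\begin{defn}
A multiset $\Pi$ of permutations of $[n]$ is \emph{$\eta$-fair} if it contains the identity and, for all $J\subseteq[n]$ and $i\in J$,
\[
\Pr_{\pi\in\Pi}\bigl[\pi(i)=\max\pi(J)\bigr]\le\frac1{|J|}+\eta .
\]
\end{defn}
Fix an $\eta$-fair $\Pi$ and a finite field $K$ of characteristic two. Fix distinct $\alpha_1,\dots,\alpha_n\in K$, and let $\BB\subseteq K^n$ be the Reed--Solomon code of dimension $k\ge2$ with these evaluation points. Thus $z(\BB)=k-1$. Give each member $\pi$ of $\Pi$ its own point $\xi_\pi\in K$, and abbreviate $\ord_{\xi_\pi}$ to $\ord_\pi$. With $s_1<\dots<s_n$ the Sidon sequence above, put
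\[
w_i(t)=\prod_{\pi\in\Pi}(t-\xi_\pi)^{s_{\pi(i)}},\qquad W(t)=\prod_{\pi\in\Pi}(t-\xi_\pi)^{s_n},\qquad \Delta=\deg W .
\]
Every $w_i$ divides $W$. Let $\F=K(\theta)$ be an extension of degree $e=2n\Delta+1$. Each $y\in\F$ equals $P(\theta)$ for a unique $P\in K[t]$ of degree less than $e$, which we call the \emph{lift} of $y$.

A message is a polynomial $f\in\F[X]$ of degree less than $k$. Its encoding is
\[
\Enc(f)=\bigl(w_1(\theta)f(\alpha_1),\ \dots,\ w_n(\theta)f(\alpha_n)\bigr).
\]
Since $\Delta<e$, the elements $W(\theta)$ and $w_i(\theta)$ are nonzero. So this is a generalized Reed--Solomon code, linear over $\F$ and of dimension $k$.

To decode a received word $y_1\dots y_N$, with $N\le2n$, from $r$ insdels, we proceed as follows.
\begin{enumerate}
\item \emph{Rescale.} Find a nonzero $\lambda\in\F$ such that the lift $Y_j$ of $\lambda y_j$ has degree less than $e-\Delta$ for every $j$.
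\item \emph{Locate the buffers.} For each $\pi\in\Pi$, choose an integer $o_\pi$ maximizing the number of $j$ with $\ord_\pi Y_j-o_\pi\in\{s_1,\dots,s_n\}$.
\item \emph{List the possible positions.} For each $j$ let
\[
J_j=\{i\in[n]:\ s_{\pi(i)}\le\ord_\pi Y_j-o_\pi\text{ for all }\pi\in\Pi\}.
\]
Equal symbols $y_j$ receive equal sets $J_j$.
\item \emph{Interpolate.} For each distinct value $y_j$ and each $i\in J_j$, give the point $(\alpha_i,\,y_j/w_i(\theta))$ multiplicity $\lceil10n/|J_j|\rceil$. Run the algorithm of Theorem~\ref{thm:kv}, and add $0$ to its output list. Return a listed $f$ for which $\Enc(f)$ is within $r$ insdels of the received word.
\end{enumerate}
Step 1 is a linear system over $K$. The whole procedure takes time polynomial in $n$, $|\Pi|$ and $\log|K|$.

\subsection{Technical Comparison With Earlier Constructions}\label{sec:comparison}
\paragraph{Source of Balance.} As in \cite{PLW}, we make buffers recognizable by first establishing a structural property of all codewords that costs no rate. There the property comes from the ergodic theorem and expurgation. Here it comes from the distance of $\BB$, together with the freedom to multiply a codeword by a scalar. The choice of the scalar is an instance of the Thue--Siegel dimension argument.

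\paragraph{Placement of Buffers.} In \cite{PLW}, buffers separate inner codewords. Runs of zeros whose lengths carry positional information appear in \cite{CGHL}. In \cite{CST1,GCY}, a symbol is sent together with its product with a synchronization symbol. Our buffers use no additional coordinates, and they are also what forces distinct codewords to have short common subsequences.

\paragraph{Outer Decoding.} Reducing insdels to list recovery is an idea of Haeupler, Shahrasbi and Sudan \cite{HSS}. List recovery and soft decoding of Reed--Solomon codes are applied to insdels in \cite{BCWY}. The new point is that the data can lengthen a buffer but never shorten it. The true position of a survivor therefore always lies in $J_j$, and fairness makes the weights $1/|J_j|$ just large enough for Theorem~\ref{thm:kv}.

\paragraph{Alphabet Size.} The efficient codes of \cite{CGHL,CST1,CJLWZ,GCY} have constant alphabets, whereas rescaling $2n$ symbols at once needs a field of large degree. Section~\ref{sec:ext} avoids rescaling by requiring linearity over a subfield only. The alphabet there has large constant degree over the subfield, compared with degree two in \cite{CST1,GCY}.

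\subsection{Proof of Correctness}\label{sec:proof}
We first prove the balance property. We then use it to show that the decoder lists the transmitted message, and that no other codeword is close to the received word. Last, we choose $\Pi$ and the evaluation points.

\begin{prop}[Balance]\label{prop:balance}
For any $y_1,\dots,y_N\in\F$ with $N\le2n$, a scalar $\lambda$ as in Step 1 exists. For each such $\lambda$ there is an injective $K$-linear map $f\mapsto F$ from messages to $\BB[t]$ with the following properties.
\begin{enumerate}
\item[(a)] If $y_j=\Enc(f)_i$, then $WY_j=w_iF_i$ in $K[t]$.
\item[(b)] If $f\ne0$, then for each $\pi$ we have $\ord_\pi F_i\ge\ord_\pi F$ for all $i$, with equality for all but at most $k-1$ indices $i$.
\end{enumerate}
\end{prop}
\begin{proof}
Step 1 asks that the top $\Delta$ coefficients of $N$ lifts vanish. These are $N\Delta<e$ homogeneous $K$-linear conditions on $\lambda$, so there is a nonzero solution.

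Write $\lambda W(\theta)f=\sum_{u<e}\theta^uf_u$, where each $f_u\in K[X]$ has degree less than $k$. Set $F_i=\sum_{u<e}f_u(\alpha_i)t^u$. Then $F\in\BB[t]$, and $F_i$ is the lift of $\lambda W(\theta)f(\alpha_i)$. The map $f\mapsto F$ is $K$-linear, and it is injective because $\lambda W(\theta)\ne0$.

Suppose $y_j=w_i(\theta)f(\alpha_i)$. The polynomial $(W/w_i)Y_j$ has degree less than $e$, and its value at $\theta$ is $\lambda W(\theta)f(\alpha_i)$. By uniqueness of lifts it equals $F_i$, which proves (a). Part (b) follows from \eqref{eq:lead}, since a leading word has at most $z(\BB)=k-1$ zeros.
\end{proof}

\begin{lem}\label{lem:list}
Suppose that $\Enc(f)$ suffers at most $r$ insdels, where $r\le n-2k$ and $r\le n-2k+1-\eta n$. Then $f$ is in the list formed in Step 4.
\end{lem}
\begin{proof}
We may assume $f\ne0$. Suppose the received word consists of $A$ survivors and $I$ inserted symbols. Then $(n-A)+I\le r$, so
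\begin{equation}\label{eq:A}
A\ge2k+I\qquad\text{and}\qquad A\ge2k-1+I+\eta n .
\end{equation}
Let $F$ be given by Proposition~\ref{prop:balance}, and put $o^*_\pi=\ord_\pi F-s_n$. If $y_j$ is the survivor from position $i$, then (a) and (b) give
\begin{equation}\label{eq:buffer}
\ord_\pi Y_j-o_\pi^*=s_{\pi(i)}+(\ord_\pi F_i-\ord_\pi F)\ge s_{\pi(i)} .
\end{equation}
Call the survivor \emph{clean at $\pi$} if equality holds. By (b), for each $\pi$ at most $k-1$ survivors are not clean.

We first show that Step 2 finds $o_\pi=o^*_\pi$. Every clean survivor is counted for $o_\pi^*$, so its count is at least $A-k+1\ge k+I+1$. Now let $o\ne o^*_\pi$. A clean survivor from position $i$ is counted for $o$ only if $s_{\pi(i)}-s_x=o-o^*_\pi$ for some $x$. By the Sidon property this holds for at most one $i$. The count of $o$ is therefore at most $1+(k-1)+I$, which is smaller.

By \eqref{eq:buffer}, the true position $i$ of a survivor $y_j$ now lies in $J_j$. If this survivor is clean at $\pi$, then every $i'\in J_j$ has $s_{\pi(i')}\le s_{\pi(i)}$, that is, $\pi(i)=\max\pi(J_j)$. By fairness, it is clean for at most a fraction $1/|J_j|+\eta$ of $\Pi$. Averaging the number of clean survivors over $\pi$, and using \eqref{eq:A}, we get
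\[
S:=\sum_{\text{survivors }y_j}\frac1{|J_j|}\ \ge\ A-(k-1)-\eta n\ \ge\ k+I .
\]

It remains to check the condition of Theorem~\ref{thm:kv}. Let $Q=10n$. The survivors give distinct points on the graph of $f$, of total multiplicity at least $QS$. Summing over the at most $2n$ distinct received values with $J_j\neq\emptyset$,
\[
\sum_pm_p(m_p+1)\le\sum\Bigl(\frac{Q^2}{|J_j|}+3Q+2|J_j|\Bigr)\le Q^2(S+I)+64n^2\le Q^2(S+I+1).
\]
So it suffices that $S^2>(k-1)(S+I+1)$. This holds because $S(S-k+1)\ge k(I+1)>(k-1)(I+1)$.
\end{proof}

Next we bound common subsequences. We allow a general base code, since the argument is used again in Section~\ref{sec:ext}.

\begin{lem}\label{lem:dist}
Let $\BB\subseteq V^n$ be $K$-linear, with parameters $z$ and $\tau$. Let $w_1,\dots,w_n\in K[t]$ be nonzero, let $\xi\in K$, and put $a_i=\ord_\xi w_i$. Let $F,G\in\BB[t]$ be distinct, and let $M$ be a matching with $w_iF_i=w_jG_j$ for all $(i,j)\in M$. If $a_1<\dots<a_n$ is a Sidon sequence, then $|M|\le\max(2z+1,\tau)$.
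\end{lem}
\begin{proof}
All orders and leading words are taken at $\xi$. If one of $F,G$ is zero, then the leading word of the other has at least $|M|$ zeros, so $|M|\le z$. Assume both are nonzero. Every $(i,j)\in M$ satisfies
\begin{equation}\label{eq:pair}
a_i+\ord F_i=a_j+\ord G_j ,
\end{equation}
and every fixed pair $(i,i)\in M$ satisfies $F_i=G_i$.

\emph{Case 1: $\ord F\ne\ord G$.} At most $2z$ pairs have $\bar F_i=0$ or $\bar G_j=0$. By \eqref{eq:lead} and \eqref{eq:pair}, every other pair has $a_i-a_j=\ord G-\ord F\ne0$. There is at most one such pair.

\emph{Case 2: $\ord F=\ord G$ and $\bar F\ne\bar G$.} A pair that is not fixed has $a_i\ne a_j$, so $\bar F_i=0$ or $\bar G_j=0$. Charge it to $i$ in the first event and to $j$ otherwise. Charge a fixed pair $(i,i)$ to $i$; in this event $\bar F_i=\bar G_i$, and $i$ occurs in no other pair. A position $x$ is charged only if two of $0,\bar F_x,\bar G_x$ coincide. It is charged at most twice, and twice only if $\bar F_x=\bar G_x=0$. Hence $|M|\le\sum_x(3-|\{0,\bar F_x,\bar G_x\}|)\le\tau$.

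\emph{Case 3: $\ord F=\ord G$ and $\bar F=\bar G$.} Each fixed pair gives a zero of the leading word of $F-G$, so there are at most $z$ of them. If $(i,j)\in M$ and $i<j$, then $a_i<a_j$, so \eqref{eq:pair} gives $\ord F_i>\ord F$ and $\bar F_i=0$. Likewise, if $j<i$ then $\bar F_j=\bar G_j=0$. Thus $\bar F$ vanishes at $\min(i,j)$ for every pair that is not fixed. These minima increase strictly along $M$, so there are at most $z$ such pairs.
\end{proof}

We now need evaluation points for which $\tau$ is close to $2k$. Generic points have this property \cite{ST,BGM}. The following choice is explicit and keeps the degree of the field polynomial.

\begin{lem}\label{lem:points}
Let $q$ be a prime power and let $k\le n$. Let $d_1,\dots,d_m\ge n$ be distinct primes, and let $K$ be the extension of $\F_q$ of degree $d_1\cdots d_m$. Split $[n]$ into $m$ classes of size at most $\lceil n/m\rceil$. For $i$ in class $b$, choose distinct $\alpha_i\in\F_{q^{d_b}}\setminus\F_q$. Then the Reed--Solomon code $\BB\subseteq K^n$ of dimension $k$ on these points has
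\[
\tau(\BB)\le2(k-1)+\lceil n/m\rceil .
\]
\end{lem}
\begin{proof}
The subfields $\F_{q^{d_b}}$ meet pairwise in $\F_q$, so all the $\alpha_i$ are distinct. The Galois group of $K/\F_q$ is generated by automorphisms $\phi_1,\dots,\phi_m$, where $\phi_b$ fixes $\F_{q^{d_{b'}}}$ pointwise for all $b'\ne b$. We let them act on coefficients of polynomials.

Let $0,f,g\in K[X]$ be distinct and of degree less than $k$. Put $\nu_i=3-|\{0,f(\alpha_i),g(\alpha_i)\}|$, and suppose that $\sum_i\nu_i$ exceeds the claimed bound. Consider
\[
P_b=f\,\phi_b(g)-\phi_b(f)\,g,\qquad\deg P_b\le2(k-1).
\]
If $i$ is outside class $b$, then $\phi_b$ fixes $\alpha_i$. Every equality among $0,f(\alpha_i),g(\alpha_i)$ then also holds with $\phi_b(f),\phi_b(g)$ in place of $f,g$. So $P_b$ has a root at $\alpha_i$ when $\nu_i=1$, and a double root when $\nu_i=2$. This gives more than $2(k-1)$ roots with multiplicity, and so $P_b=0$.

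Hence $f/g$ is fixed by every $\phi_b$. Write $f=f_0h$ and $g=g_0h$ with $f_0,g_0$ coprime and $g_0$ monic. This representation is unique, so $f_0,g_0\in\F_q[X]$. The polynomials $f_0$, $g_0$ and $f_0-g_0$ are nonzero and have degree less than $n$. Each $\alpha_i$ has degree at least $n$ over $\F_q$, so it is a root of none of them. Therefore $\nu_i=0$ unless $h(\alpha_i)=0$. This gives $\sum_i\nu_i\le2(k-1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first claim that, for any choice of parameters, the decoder is correct whenever
\begin{equation}\label{eq:radius}
r\le\min\{\,n-2k,\ \ n-2k+1-\eta n,\ \ n-1-\tau(\BB)\,\}.
\end{equation}
Let $f\ne g$, and let $M$ be the matching given by a common subsequence of $\Enc(f)$ and $\Enc(g)$. Apply Proposition~\ref{prop:balance} to this subsequence. We obtain $F\ne G$ with $w_iF_i=w_jG_j$ for all $(i,j)\in M$. At the point $\xi_\pi$ of the identity permutation, the order of $w_i$ is $s_i$. Lemma~\ref{lem:dist} gives $|M|\le\max(2k-1,\tau(\BB))<n-r$. So at most one codeword is within $r$ insdels of the received word, and Lemma~\ref{lem:list} shows that the decoder finds it. This proves the claim.

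We may assume $\eps<(1-\delta)/2$. We build $\Pi$ from limited independence, as in \cite{Indyk}. Let $L=\lceil2/\eps\rceil$, and let $p\in[n,2n]$ be prime. For each $h\in\F_p[X]$ of degree less than $L$, rank the elements $i\in[n]$ by $h(i)\in\{0,\dots,p-1\}$, breaking ties by index. This gives $p^L$ permutations, and $h=0$ gives the identity.

If $|J|\le L$, the values of a random $h$ on $J$ are independent and uniform. A given $i\in J$ is then the strict maximum with probability at most $1/|J|$, and is involved in a tie with probability at most $L/p$. If $|J|>L$, pass to a subset of size $L$ containing $i$; the probability that $i$ ranks highest is at most $1/L+L/p$. So $\Pi$ is $\eps$-fair for large $n$.

Take $k=\lfloor(1-\delta-\eps)n/2\rfloor$. Apply Lemma~\ref{lem:points} with $q=2$, $m=\lceil1/\eps\rceil$, and the $m$ smallest primes that are at least $n$. The required subfields are kernels of $\F_2$-linear maps, so the points are easy to compute. We have $n\le\log|K|\le n^{O(1/\eps)}$, so for large $n$ there is room for the points $\xi_\pi$. Also $\tau(\BB)\le2k-1+\eps n$. Hence \eqref{eq:radius} holds with $r=\lfloor\delta n\rfloor$ and $\eta=\eps$. The rate is at least $(1-\delta)/2-\eps$ for large $n$, and $\log|\F|=e\log|K|\le n^{O(1/\eps)}$.
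\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{eq:radius}, it is enough to achieve $\eta=1/n$ and $\tau(\BB)\le2k-1$.

Let $\Pi$ consist of the identity and $8n^3$ independent uniform permutations. Fix $i\in J$. By Hoeffding's inequality, the fraction of the random permutations with $\pi(i)=\max\pi(J)$ exceeds $1/|J|+1/(2n)$ with probability at most $\exp(-4n)$. The identity adds at most $1/(2n)$ to this fraction. So $\Pi$ is $(1/n)$-fair except with probability $n2^n\exp(-4n)\le2^{-n-1}$.

Let $|K|=2^{8n}$, and choose the $\alpha_i$ independently and uniformly. Suppose that they are distinct and that $\tau(\BB)\ge2k$, as witnessed by polynomials $f,g$. Let $Z_1$, $Z_2$ and $Z_3$ be the sets of positions where $f=0$, where $g=0$, and where $f=g\ne0$. Shrink them until their sizes sum to $2k$. Since $f$, $g$ and $f-g$ are nonzero,
\begin{equation}\label{eq:adm}
Z_3\cap(Z_1\cup Z_2)=\emptyset,\qquad \sum_u|Z_u|=2k,\qquad \max\bigl(|Z_1|,\ |Z_2|,\ |Z_3|+|Z_1\cap Z_2|\bigr)<k .
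\end{equation}
The conditions ``$f=0$ on $Z_1$, $g=0$ on $Z_2$, and $f=g$ on $Z_3$'' form a $2k\times2k$ linear system in the coefficients of $f$ and $g$. Its determinant is a polynomial in $\alpha_1,\dots,\alpha_n$ over $\F_2$, of degree at most $2k^2$, that vanishes at our points.

We check that this polynomial is nonzero for every triple satisfying \eqref{eq:adm}. Evaluate it at the points of Lemma~\ref{lem:points} with $q=2$ and $m=n$. There $\tau\le2k-1$, so every solution has $f=0$, $g=0$ or $f=g$. If $f=0$, then $g$ vanishes on $Z_2\cup Z_3$, which has more than $k$ elements, so $g=0$. The case $g=0$ is symmetric. If $f=g$, then $f$ vanishes on $Z_1\cup Z_2$, which also has more than $k$ elements. So the system is nonsingular at these points.

There are at most $5^n$ triples. By the Schwartz--Zippel lemma, the $\alpha_i$ are distinct and $\tau(\BB)\le2k-1$ except with probability $(n^2+2k^25^n)/|K|\le2^{-n-1}$. Finally, $\Delta=s_n|\Pi|=O(n^6)$, so $\log|\F|=O(n^8)$.
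\end{proof}

\section{Extension to Alphabets of Constant Size}\label{sec:ext}
The field in Section~\ref{sec:main} is large for two reasons: the decoder has to rescale, and every position has its own buffer lengths. If we ask only for linearity over a subfield, we can transmit the polynomials $w_iF_i$ themselves, so no rescaling is needed. A self-matching string then lets us reuse a constant number of buffer lengths. Theorem~\ref{thm:hs} applies to such codes, so the rate below is optimal up to $\eps$.

\begin{thm}\label{thm:const}
Fix a prime power $q$, $\delta\in(0,1)$ and $\eps>0$. There is a constant $s$ such that, for infinitely many $n$, there is an explicit $\F_q$-linear code in $(\F_{q^s})^n$ of rate at least $(1-\delta)/2-\eps$ that can be encoded, and decoded from $\delta n$ insdels, in deterministic time $\poly(n)$.
\end{thm}

\paragraph{Base Code.} The Reed--Solomon code is replaced by the following code, which we build in Appendix~\ref{app} by known methods.
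\begin{lem}\label{lem:base}
Fix a prime power $q$, $R\in(0,1/2)$, $\eps\in(0,1/10)$ and $\ell\ge1$. There is a finite $\F_q$-vector space $V$ such that, for infinitely many $n$, there is an explicit $\F_q$-linear code $\BB\subseteq V^n$ of rate at least $(1-7\eps)R$ with
\[
z(\BB)\le(R+\eps)n,\qquad\tau(\BB)\le2(R+\eps)n .
\]
Moreover, given lists $S_1,\dots,S_n\subseteq V$ of size at most $\ell$, one can find in time $\poly(n)$ all $f\in\BB$ with $f_i\in S_i$ for at least $(R+2\eps)n$ indices $i$.
\end{lem}

\paragraph{Construction.} We may assume $\eps<(1-\delta)/10$. Put
\[
R=\frac{1-\delta-5\eps}2,\qquad\rho=\lceil1/\eps\rceil+2,\qquad\ell=\lceil2\rho/\eps\rceil,\qquad\gamma=\min\Bigl(\frac\eps\ell,\frac{\eps^2}{32}\Bigr).
\]
Take $\BB$ from Lemma~\ref{lem:base}, and $\sigma\in[B]^n$ from Theorem~\ref{thm:sync}. Let $s_1<\dots<s_B$ be a Sidon sequence of positive integers. Choose a constant $d\ge\max(2,s_B)$ for which there are distinct monic irreducible polynomials $p_1,\dots,p_B\in\F_q[t]$ of degree $d$. Set
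\[
w_i=t^{s_{\sigma_i}}\,p_{\sigma_i}(t).
\]
A message is an element $F\in\BB[t]$ of degree less than $(\rho-2)d$, and its encoding is $(w_1F_1,\dots,w_nF_n)$. The symbols lie in the space of elements of $V[t]$ of degree less than $\rho d$. This space has constant dimension $s$ over $\F_q$, and we identify it with $\F_{q^s}$.

\paragraph{Common Subsequences.} The buffer lengths are no longer increasing, so Case 3 of Lemma~\ref{lem:dist} needs a different argument.
\begin{lem}\label{lem:dist2}
In Lemma~\ref{lem:dist}, replace the assumption on $a_1,\dots,a_n$ by the following one, for some $1\le E\le n$. In every matching without fixed pairs, each value of $a_i-a_j$ occurs for at most $E$ pairs $(i,j)$. Then
\[
|M|\le\max(2z,\tau)+4\sqrt{nE}.
\]
\end{lem}
\begin{proof}
If $F$ or $G$ is zero, then $|M|\le z$ as before. In Case 1 there are now at most $E$ exceptional pairs, so $|M|\le2z+E$. In Case 2 we first discard the at most $E$ pairs with $i\ne j$ and $a_i=a_j$, and obtain $|M|\le\tau+E$. Since $E\le\sqrt{nE}$, only Case 3 remains.

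There $\bar F=\bar G$. Let $H=F-G$, $\mu=\ord F=\ord G$ and $\mu'=\ord H$. Define the \emph{cost} of a position $x$ to be the number of zeros among $\bar F_x$ and $\bar H_x$. The total cost is at most $2z$. The position of a fixed pair has cost at least one, and occurs in no other pair.

Regard the remaining pairs of $M$ as directed edges $i\to j$. They form an increasing partial map without fixed points. Its iterates move each position strictly in one direction, so the edges form vertex-disjoint paths. A \emph{gap} is a subpath with at least one edge whose two ends have cost $0$ and whose interior vertices have cost $1$. Between consecutive vertices of cost $0$ on a path there is either a gap or a vertex of cost $2$. So the cost of a path is at least its number of vertices, minus one, minus its number of gaps. Summing over the paths and the fixed pairs,
\[
|M|\le2z+\#\{\text{gaps}\}.
\]

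We claim that every gap $x_0\to\dots\to x_m$ has two distinct vertices $x,x'$ with
\begin{equation}\label{eq:coincidence}
a_x-a_{x'}\in\{0,\ \pm(\mu'-\mu)\}.
\end{equation}
For $1\le u\le m$, use \eqref{eq:pair} to define
\[
v_u=a_{x_{u-1}}+\ord F_{x_{u-1}}=a_{x_u}+\ord G_{x_u}.
\]
The ends have cost $0$, so $v_1=a_{x_0}+\mu$ and $v_m=a_{x_m}+\mu$. Suppose $v_u\ne v_{u+1}$. Then $F_{x_u}$ and $G_{x_u}$ have different orders, so $\bar F_{x_u}=0$. Since $x_u$ has cost $1$, we get $\bar H_{x_u}\ne0$. The smaller of the two orders is thus $\ord H_{x_u}=\mu'$, and $\min(v_u,v_{u+1})=a_{x_u}+\mu'$.

Now let $v=\min_uv_u$, which is finite, and take a maximal run $v_u=\dots=v_{u'}=v$. By the preceding paragraph, both $a_{x_{u-1}}$ and $a_{x_{u'}}$ lie in $\{v-\mu,\,v-\mu'\}$. This proves the claim.

Gaps are edge-disjoint, so at most $\sqrt{nE}$ of them have more than $\sqrt{n/E}$ edges. For each $u\ge1$, the pairs $(x,x')$ joined by a directed path of $u$ edges form a matching without fixed pairs. At most $3E$ of these pairs satisfy \eqref{eq:coincidence}. Different gaps supply different pairs, so at most $3E\sqrt{n/E}$ gaps have $\sqrt{n/E}$ or fewer edges. In total there are at most $4\sqrt{nE}$ gaps.
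\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
The code is $\F_q$-linear and explicit. Its rate is at least
\[
(1-2/\rho)(1-7\eps)R\ge(1-\delta)/2-7\eps,
\]
which suffices after rescaling $\eps$.

We apply Lemma~\ref{lem:dist2} at $\xi=0$, where $a_i=s_{\sigma_i}$. In a matching without fixed pairs, the difference $0$ occurs at most $\gamma n$ times. A nonzero difference $a_i-a_j$ determines $\sigma_i$. Each letter occurs at most $\gamma n+1$ times in $\sigma$, as one sees by matching its consecutive occurrences. So for large $n$ we may take $E=2\gamma n$. Every common subsequence of distinct codewords then has length at most
\[
\bigl(2R+2\eps+4\sqrt{2\gamma}\bigr)n\le(2R+3\eps)n<(1-\delta)n .
\]
It remains to compute, in polynomial time, a list containing the message $F$. The decoder then returns the unique listed message whose encoding is within $\delta n$ insdels of the received word $y_1\dots y_N$. We always list $0$, so assume $F\ne0$.

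For each nonzero $y_j$ in turn, write down all letters $b\in[B]$ such that $p_b$ divides $y_j$. There are at most $\rho$ of them, since $\deg y_j<\rho d$. This produces a string $\omega$ of length at most $2\rho n$. If $y_j$ is a nonzero survivor from position $i$, then one of its entries is $\sigma_i$; call that entry \emph{genuine}, with \emph{true position} $i$. At most $z(\BB)$ transmitted symbols are zero. The number of genuine entries is therefore at least $(1-\delta-R-\eps)n=(R+4\eps)n$.

We assign positions by the method of \cite{HSS}. In each of $\ell$ rounds, compute a longest common subsequence of $\sigma$ and what remains of $\omega$, and remove the matched entries from $\omega$. When an entry written for $y_j$ is matched to position $i$, and $w_i$ divides $y_j$, add $y_j/w_i$ to a list $S_i$. Each list gets at most $\ell$ elements.

The genuine entries that are never matched form a common subsequence available in every round. So every round removes at least that many entries, and their number is at most $2\rho n/\ell\le\eps n$. Next, consider the genuine entries matched to a wrong position in one round. Pairing their true and assigned positions gives a matching without fixed pairs on which $\sigma$ agrees. There are thus at most $\gamma n$ of them per round, and at most $\ell\gamma n\le\eps n$ in all.

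It follows that $F_i\in S_i$ for at least $(R+2\eps)n$ indices $i$. Apply the algorithm of Lemma~\ref{lem:base} separately to each of the $(\rho-2)d=O(1)$ coefficients of $F$, and list all combinations of the outputs. This list has polynomial size and contains $F$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}
We prove Lemma~\ref{lem:base} using the construction of Alon, Edmonds and Luby \cite{AEL}. That this construction inherits a bound on $\tau$ from its inner code is a special case of a result of Jeronimo, Mittal, Srivastava and Tulsiani \cite{JMST}. We include the details because we need all the properties for a single linear code. We begin with a standard outer code.

\begin{lem}\label{lem:outer}
For every $q$, $\eps\in(0,1/10)$ and $\ell$, there is a constant $b$ such that the following holds for infinitely many $n$. There is an explicit $\F_q$-linear code in $(\F_q^b)^n$, of rate at least $1-7\eps$, that is efficiently $(\eps^3,\ell,O(1))$-recoverable.
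\end{lem}
\begin{proof}
Choose $b$ with $q^{\eps b/2}\ge2\ell$, and an integer $u>2\ell/\eps$. Take a uniformly random $\F_q$-linear map from a space of dimension $\lfloor(1-2\eps)bN\rfloor$ to $(\F_q^b)^N$. For fixed lists, the image of a nonzero message lies in at least $(1-\eps)N$ of them with probability at most $(2\ell)^Nq^{-(1-\eps)bN}$. Images of linearly independent messages are independent, and there are at most $q^{b\ell N}$ choices of lists of size $\ell$. So the probability that some lists admit $u$ independent messages is at most
\[
\bigl(q^{b\ell}(2\ell q^{-\eps b})^u\bigr)^N=o(1).
\]
The same count, with a single message and the fixed lists $\{0\}$, shows that with probability $1-o(1)$ every nonzero message has an image of weight greater than $\eps N$. Thus $(\eps,\ell,q^u)$-recoverable $\F_q$-linear codes of rate $1-2\eps-o(1)$ exist for all large $N$.

Concatenating an $(\eps',L,L')$-recoverable outer code with an $(\eps,\ell,L)$-recoverable inner code gives an $(\eps\eps',\ell,L')$-recoverable code. Indeed, relative distances multiply, and a word that misses at most an $\eps\eps'$ fraction of the lists misses more than an $\eps$ fraction in at most an $\eps'$ fraction of the blocks.

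Concatenate a code from Theorem~\ref{thm:frs} with a second such code, and the result with the code above. The constant list sizes are chosen from the innermost code outwards. Each inner code is taken just long enough to hold a symbol of the code outside it, which costs a factor $1-o(1)$ in rate. The innermost length is $O(\log\log n)$, so that code can be found and decoded by exhaustive search in time $2^{O((\log\log n)^2)}$. The total rate is at least $(1-2\eps)^3-o(1)\ge1-7\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Take an explicit $D$-regular bipartite graph with $n$ vertices on each side, whose normalized second singular value $\beta$ satisfies $\beta^2\le\eps^5/4$. For a sufficiently large even constant $D\ge1/\eps$, such graphs are available for all large $n$ \cite{Alon}. Given a function $\chi:[n]\to[0,2]$ on the right vertices, call a left vertex \emph{good for $\chi$} if the average of $\chi$ over its neighbors is within $\eps$ of the mean of $\chi$. The neighborhood averages have variance at most $\beta^2$. By Chebyshev's inequality, all but at most $\eps^3n/4$ left vertices are good.

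Take the outer code of Lemma~\ref{lem:outer} for lists of size $(2\ell)^D$, with alphabet $\F_q^b$. Let $\kappa=\lceil RD\rceil$. Apply Lemma~\ref{lem:points} over the ground field $\F_{q^b}$, with length $D$, dimension $\kappa$ and $m=D$. This gives an inner code in $K^D$, for a fixed field $K$, with
\[
z\le RD,\qquad\tau\le2\kappa-1\le(2R+\eps)D .
\]
Interleave a constant number of copies of the outer code, so that its alphabet becomes $K^\kappa$. This preserves rate, distance and efficient recoverability, since the copies can be recovered separately.

To encode, assign the $n$ outer symbols to the left vertices. Encode each with the inner code, and place the resulting $D$ field elements on the incident edges. The $i$th symbol of the codeword is the tuple in $V=K^D$ seen by right vertex $i$. The resulting code $\BB$ is $\F_q$-linear and has rate at least $(1-7\eps)R$.

\emph{The bound on $z$.} Let $f\in\BB$ be nonzero, and let $\chi$ indicate its zeros. More than $\eps^3n$ left vertices carry a nonzero inner word, so one of them is good for $\chi$. At most $RD$ of its edges lead to zeros of $f$. Hence the mean of $\chi$ is at most $R+\eps$.

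\emph{The bound on $\tau$.} Let $0,f,g\in\BB$ be distinct, and put $\chi(i)=3-|\{0,f_i,g_i\}|$. For each word $x\in\{0,f,g\}$, let $\chi_x(i)$ indicate that $x$ agrees at position $i$ with at least one of the other two words. Call a left vertex good if it is good for all four functions. At most $\eps^3n$ vertices are not good, so every two of the three words have different inner words at some good vertex.

If all three inner words are distinct at some good vertex, the inner bound on $\tau$ shows that the mean of $\chi$ is at most $2R+2\eps$. Otherwise, at each good vertex either the three inner words coincide, or exactly one word is the odd one out. At least two different words $x,x'$ occur as the odd one out, since if only one did, the other two would agree at every good vertex. At a good vertex where $x$ is the odd one out, at most $RD$ edges lead to positions with $\chi_x=1$. So the mean of $\chi_x$ is at most $R+\eps$, and the same holds for $\chi_{x'}$. Since $\chi\le\chi_x+\chi_{x'}$ pointwise, the mean of $\chi$ is again at most $2R+2\eps$.

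\emph{Recovery.} The lists $S_i$ give at most $\ell$ candidate values for each edge. At each left vertex, list all inner messages obtained by interpolating through candidate values on some $\kappa$ edges. There are at most $(2\ell)^D$ of them. Suppose that $f_i\in S_i$ for at least $(R+2\eps)n$ indices $i$, and let $\chi$ indicate these indices. A vertex that is good for $\chi$ has the correct value among the candidates on at least $(R+\eps)D\ge\kappa$ edges, so its list contains the correct outer symbol. This holds for all but $\eps^3n/4$ vertices. The recovery algorithm of the outer code therefore finds $f$.
\end{proof}

\end{document}
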